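\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Sel}{Sel}
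\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{The exact algebraic functional equation for big Galois representations over arbitrary multiple $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent
We prove an exact functional equation for the characteristic ideals of the Greenberg Selmer groups of a big Galois representation and its Tate dual, assuming only that these groups are cotorsion. The coefficient ring need only be normal, the lattice need not be free, the $\Zp^r$-extension is arbitrary, and trivial zeros and poles are allowed. This removes the auxiliary hypotheses from a theorem of Hao and Lim. We also treat Selmer groups of positive corank. Finally, we show that in the presence of a trivial zero the functional equation cannot in general be refined to a pseudo-isomorphism.

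\medskip
\noindent Keywords and Phrases: Algebraic functional equation, Greenberg Selmer group, big Galois representation, trivial zero.

\smallskip
\noindent Mathematics Subject Classification 2020: 11R23, 11R34, 11S25.
\end{abstract}

\section{Introduction}

A $p$-adic $L$-function should satisfy a functional equation, and the main conjecture turns this expectation into a symmetry between the Selmer groups of a Galois representation and of its Tate dual. Greenberg \cite[Theorem 2]{G89} proved such a symmetry for ordinary $p$-adic representations over the cyclotomic $\Zp$-extension. It has since been studied for Hida families \cite{JM,JP}, for abelian varieties over $\Zp^r$-extensions \cite{LLTT}, and for families of Rankin--Selberg products and symmetric squares \cite{BG,KRV}. Hao and Lim \cite{HL} recently proved an axiomatic version for big Galois representations, under hypotheses which exclude positive $\mu$-invariants, trivial zeros and poles. In this paper we determine what is true without these hypotheses.

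Fix an odd prime $p$ and a number field $F$. Let $R$ be a complete Noetherian local normal domain of characteristic zero, with finite residue field of characteristic $p$. A \emph{datum} $(T,\{T_v\}_{v|p})_{R,F}$ consists of the following.
\begin{enumerate}
\item[\textbf{(D1)}] A finitely generated reflexive $R$-module $T$, of rank $d$, with a continuous $R$-linear action of $\Gal(\bar F/F)$ ramified at finitely many primes.
\item[\textbf{(D2)}] For each $v|p$, a $\Gal(\bar F_v/F_v)$-stable submodule $T_v$, of rank $d_v$, such that $T_v^-=T/T_v$ is torsion-free.
\end{enumerate}
For a real prime $v$, let $d_v^+$ be the rank of the invariants of complex conjugation. If $F$ has $r_2$ complex primes, put
\[\delta=dr_2+\sum_{v\text{ real}}(d-d_v^+)-\sum_{v|p}(d-d_v)[F_v:\Qp].\]
The dual datum is $T^*=\Hom_R(T,R(1))$ with $T_v^*=\Hom_R(T_v^-,R(1))$, and its dual is the original datum. Writing $(-)^\vee$ for the Pontryagin dual, we set $A=T\ot_RR^\vee$ and $A_v^-=T_v^-\ot_RR^\vee$. The dual datum gives $A^*$ and $(A^*)_v^-$ in the same way.

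Let $F_\infty/F$ be a $\Zp^r$-extension with $r\ge1$ and Galois group $G$, and put $\La=R\ps G$. Let $X_{Gr}(A/F_\infty)$ be the Pontryagin dual of the Greenberg Selmer group, and let $\iota$ be the involution of $\La$ which inverts the elements of $G$. The following conditions from \cite{HL} refer to the cyclotomic $\Zp$-extension $F_\cyc$.
\begin{enumerate}
\item[\textbf{(R1)}] $H^0(F_\cyc,A)$ and $H^0(F_\cyc,A^*)$ are $R$-cotorsion.
\item[\textbf{(R2)}] For all $w|v|p$, $H^0(F_{\cyc,w},A_v^-)$ and $H^0(F_{\cyc,w},(A^*)_v^-)$ are $R$-cotorsion.
\end{enumerate}
Hao and Lim \cite[Theorem 1.2]{HL} prove that
\begin{equation}\label{naive}
\ch_\La X_{Gr}(A/F_\infty)=\ch_\La X_{Gr}(A^*/F_\infty)^\iota .
\end{equation}
They assume that $R$ is a power series ring, that $T,T_v,T_v^-$ are free, that $\delta=0$, that $F_\cyc\subseteq F_\infty$, that \textbf{(R1)} and \textbf{(R2)} hold, and that $X_{Gr}(A/F_\infty)$ is finitely generated over $R\ps{\Gal(F_\infty/F_\cyc)}$.

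Our first theorem assumes only that both sides of \eqref{naive} are defined. It involves a product $E(A)$ of Euler factors at the primes above $p$ which are unramified in $F_\infty$, and an explicit quotient $B(A)$ of $H^0(F_\infty,A)$. Both are defined in Section \ref{main section}.

\begin{theorem}[Theorem \ref{torsion thm}]\label{intro1}
For every datum and every $\Zp^r$-extension such that $X_{Gr}(A/F_\infty)$ and $X_{Gr}(A^*/F_\infty)$ are $\La$-torsion, we have
\[\frac{E(A)\,\ch_\La X_{Gr}(A/F_\infty)}{\ch_\La B(A)^\vee}
=\left(\frac{E(A^*)\,\ch_\La X_{Gr}(A^*/F_\infty)}{\ch_\La B(A^*)^\vee}\right)^{\iota}.\]
If moreover $F_\cyc\subseteq F_\infty$, and either $r\ge2$ or \textbf{(R1)} holds, then \eqref{naive} holds.
\end{theorem}

Both correction terms are needed (Section \ref{corrections}). Our second theorem allows positive rank. We state it here for extensions containing $F_\cyc$. The full version also gives an exact formula for the characteristic ideals of the torsion submodules.

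\begin{theorem}[see Theorem \ref{rank thm}]\label{intro2}
Suppose that $F_\cyc\subseteq F_\infty$. For every datum,
\[\rank_\La X_{Gr}(A/F_\infty)-\rank_\La X_{Gr}(A^*/F_\infty)=\delta.\]
If \textbf{(R2)} holds at those $v|p$ whose decomposition group in $G$ has dimension one, there is a pseudo-isomorphism
\begin{equation}\label{pseudo}
X_{Gr}(A/F_\infty)_\tor\sim\big(X_{Gr}(A^*/F_\infty)_\tor\big)^\iota .
\end{equation}
\end{theorem}

Whether \eqref{pseudo} holds over $F_\cyc$ is Greenberg's question \cite[p.~130, (66)]{G89}, in the form recorded in \cite{HL}. When $R$ is the ring of integers of a $p$-adic field and $\delta=0$, \cite[Theorem 1.1]{HL} answers it affirmatively under \textbf{(R1)} and \textbf{(R2)}. Since \textbf{(R2)} plays no role in Theorem \ref{intro1}, one might hope to remove it here too. This cannot be done.

\begin{theorem}[Sections \ref{kummer} and \ref{artin}]\label{counter}
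Let $p$ be any odd prime, $F=\Q$, $F_\infty=\Q_\cyc$ and $R=\Zp$. There are data with $\delta=0$ which satisfy \textbf{(R1)} and for which \eqref{pseudo} is false. One can arrange either of the following.
\begin{enumerate}
\item[$(a)$] $T$ has rank $2$ and is ordinary and crystalline at $p$, the submodule $T_p$ is the canonical one, and both Selmer groups are cotorsion. In particular \eqref{naive} holds.
\item[$(b)$] $T\ot\Qp$ is an absolutely irreducible Artin representation of dimension $3$.
\end{enumerate}
\end{theorem}

The representation in (a) is not semisimple, and $T_p$ in (b) is not determined by Hodge--Tate weights. We do not decide whether \eqref{pseudo} holds for critical pure motives with their canonical filtrations. We do show that it holds without \textbf{(R2)} once each local condition is replaced by its maximal $\La$-divisible submodule (Theorem \ref{rank thm}(b)).

Besides \cite{HL}, the closest earlier work is Nekov\'a\v r's duality for Selmer complexes \cite[\S8.9]{Nek}, which B\"uy\"ukboduk and Ganguly \cite{BG} have applied to functional equations. When $F_\cyc\subseteq F_\infty$ its error terms are pseudo-null. Under \textbf{(R1)} and \textbf{(R2)}, one can therefore remove the finite generation hypothesis by combining it with \cite[\S4]{HL}, and we claim no novelty for that special case. The new results concern the cases where the Greenberg Selmer group is not pseudo-isomorphic to the cohomology of the Selmer complex, or where the error terms do not vanish. Global $H^0$-terms already appear as poles in Greenberg's main conjectures \cite{G89,G94}.

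The proof has three steps and uses no specialization argument. We first prove a duality for the Selmer groups with divisible local conditions. This is a $\La$-adic form of the pairings of Flach \cite{Fl} and Guo \cite{Guo}, and we obtain it by Nekov\'a\v r's method. Next we prove a local functional equation for the non-divisible part of Greenberg's condition (Proposition \ref{local}). This is the main step, and it produces the Euler factors. Lastly we compute how much of this non-divisible part is reached by the Selmer group, which produces $B(A)$.

Section \ref{algebra} contains the algebra we need, and Section \ref{main section} states the main results. Sections \ref{global section} and \ref{local section} carry out the global and local comparisons, and Section \ref{proof section} completes the proofs. Section \ref{examples} gives examples and proves Theorem \ref{counter}. The Appendix extends Theorem \ref{intro2} to noncommutative $p$-adic Lie extensions, for free data over power series rings.

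\section{Algebraic preliminaries}\label{algebra}

In this section $\La$ is any complete Noetherian local normal domain with finite residue field of characteristic $p$. Let $\m$ be its maximal ideal and $K$ its fraction field. We write $M_K=M\ot_\La K$ and $M^\circ=\Hom_\La(M,\La)$. For a complex $C$, the complex $C^\circ$ has $(C^i)^\circ$ in degree $-i$, and $\chi(C)=\sum(-1)^i\rank C^i$.

Characteristic ideals are regarded as divisors of $\La$, written multiplicatively. Two finitely generated torsion modules are pseudo-isomorphic if and only if their localizations at every height one prime are isomorphic \cite[Ch.~VII, \S4]{Bour}. In particular $\Ext^1_\La(M,\La)\sim M$ for such a module $M$.

Let $\cG$ be a profinite group of $p$-cohomological dimension at most $2$ whose cohomology with finite $p$-primary coefficients is finite. The first lemma is standard (compare \cite[\S1.6]{FK} and \cite[\S\S4.2--4.3]{Nek}).

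\begin{lemma}\label{complex}
There is an exact functor $M\mapsto C(\cG,M)$, from finitely generated $\La$-modules with continuous $\cG$-action to complexes of finitely generated $\La$-modules in degrees $0,1,2$, with the following properties.
\begin{enumerate}
\item[$(i)$] $C(\cG,M)$ is homotopy equivalent to the complex of continuous cochains. Its terms are torsion-free if $M$ is.
\item[$(ii)$] $C(\cG,N\ot_\La M)=N\ot_\La C(\cG,M)$ for finitely generated $N$ with trivial action.
\item[$(iii)$] $H^i(\cG,\La^\vee\ot_\La M)^\vee\cong H^{-i}(C(\cG,M)^\circ)$.
\end{enumerate}
Up to homotopy, all of this is functorial in the pair $(\cG,M)$.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a minimal projective resolution of the profinite $\Zp\ps\cG$-module $\Zp$, and put $C^i(\cG,M)=\Hom_{\cG,\cts}(P_i,M)$. For a simple module $M$, minimality gives $C^i(\cG,M)=H^i(\cG,M)$. Hence $P_i=0$ for $i>2$, and $C^i(\cG,M)$ is finite whenever $M$ is finite.

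The functor is exact, so it preserves torsion-freeness, and a finite presentation of $N$ gives (ii). Taking $N=\La/\m$ and applying the topological Nakayama lemma proves finite generation. Since $\La^\vee$ is a direct limit of finite modules, (ii) gives $H^i(\cG,\La^\vee\ot M)=H^i(\La^\vee\ot C(\cG,M))$, and (iii) follows on dualizing. The remaining assertions follow from the comparison theorem for projective resolutions.
\end{proof}

The next proposition is the algebraic content of the global duality.

\begin{proposition}\label{flach}
Let $C\to L$ be a morphism of complexes of finitely generated torsion-free $\La$-modules in degrees $0,1,2$, and put $C_c=\Cone(C\to L)[-1]$. Let $N'\subseteq H^1(L)$ be a submodule with torsion-free quotient, and let $N\subseteq H^{-1}(L^\circ)$ be its annihilator. Set
\[X=\coker\big(N\to H^{-1}(C^\circ)\big),\qquad X'=\coker\big(N'\to H^2(C_c)\big).\]
Then there is a pseudo-isomorphism $X_\tor\to\Ext^1_\La(X'_\tor,\La)$. If $H^0(C)$ and $H^3(C_c)$ are torsion, then
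\[\rank X-\rank X'=-\chi(C)+\rank H^2(L)-\rank\big(H^1(L)/N'\big).\]
\end{proposition}

\begin{proof}
Let $U\subseteq L$ be the subcomplex with $U^0=L^0$ and $U^2=0$, in which $U^1$ consists of the cocycles with class in $N'$. The complex $\bar L=L/U$ lies in degrees $1,2$. Its terms are torsion-free, because $L^1/U^1$ is an extension of a submodule of $L^2$ by $H^1(L)/N'$.

Put $\Sigma=\Cone(C\to\bar L)[-1]$, so that $H^0(\Sigma)=H^0(C)$. The sequence $0\to U[-1]\to C_c\to\Sigma\to0$ gives $H^2(\Sigma)=X'$ and $H^3(\Sigma)=H^3(C_c)$. The sequence $0\to\bar L[-1]\to\Sigma\to C\to0$ is termwise split, so its dual gives an exact sequence
\[H^{-1}(\bar L^\circ)\lra H^{-1}(C^\circ)\lra H^{-1}(\Sigma^\circ)\lra0.\]
The image of $H^{-1}(\bar L^\circ)$ in $H^{-1}(L^\circ)$ consists of the classes of linear forms on $L^1$ which vanish on $U^1$. This image is $N$, and so $H^{-1}(\Sigma^\circ)=X$.

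Let $\mathcal B$ and $W$ be the image and cokernel of $\Sigma^1\to\Sigma^2$. Restricting linear forms to cocycles gives a map $H^{-1}(\Sigma^\circ)\to H^1(\Sigma)^\circ$ with kernel
\[\coker\big((\Sigma^2)^\circ\to\mathcal B^\circ\big)=\ker\big(\Ext^1_\La(W,\La)\to\Ext^1_\La(\Sigma^2,\La)\big).\]
This kernel is torsion and $H^1(\Sigma)^\circ$ is torsion-free, so the kernel equals $X_\tor$. Also $W_\tor=X'_\tor$, since $W/H^2(\Sigma)$ embeds in $\Sigma^3$. Now $\Ext^2_\La(M,\La)$ is always pseudo-null, and $\Ext^1_\La(M,\La)$ is pseudo-null when $M$ is torsion-free. Applying this to $\Sigma^2$ and $W/W_\tor$, we see that both maps
\[X_\tor\lra\Ext^1_\La(W,\La)\lra\Ext^1_\La(W_\tor,\La)\]
are pseudo-isomorphisms. Finally $\rank X=\rank H^1(\Sigma)$, and the rank formula is the identity $\chi(\Sigma)=\chi(C)-\chi(\bar L)$.
\end{proof}

For the rest of the section, $D$ is a discrete valuation ring with fraction field $K$, all $D$-modules are finitely generated, and $M^\circ=\Hom_D(M,D)$. We write $\ell(M)$ for the length and put $t(M)=\ell(M_\tor)$. For a complex $C$ of free $D$-modules, the universal coefficient theorem gives a natural isomorphism
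\begin{equation}\label{UC}
H^{-i}(C^\circ)_\tor\cong\Hom_D\big(H^{i+1}(C)_\tor,K/D\big).
\end{equation}
If $f:M\to M'$ becomes bijective over $K$, put $\ind f=\ell(\coker f)-\ell(\ker f)$. This is additive under composition, and
\begin{equation}\label{ind}
\ind f=t(M')-t(M)+\ind f^\circ .
\end{equation}
For an automorphism $\ph$ of $M$, let $M^\ph$ and $M_\ph$ be the kernel and cokernel of $1-\ph$. Let $e(M)$ be the valuation of the product of the \emph{nonzero} eigenvalues of $1-\ph$ on $M_K$. Then $e$ is additive in exact sequences, and $e(M^\circ)=e(M)$ because $\det\ph$ is a unit. If $1-\ph$ is bijective on $M_K$, then $e(M)=\ell(M_\ph)-\ell(M^\ph)$.

\begin{lemma}\label{herbrand}
Let $Q,Q'$ be $D$-modules with automorphisms $\ph$, and let $b\in(Q\ot_DQ')^\ph$. Contraction with $b$ defines maps
\[\partial:(Q'^\circ)^\ph\lra Q^\ph,\qquad\partial':(Q^\circ)^\ph\lra Q'^\ph .\]
Suppose that both have torsion cokernel. Then $\rank Q^\ph=\rank Q'^\ph$, and
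\[\ell(\coker\partial)-t(Q_\ph)+e(Q)=\ell(\coker\partial')-t(Q'_\ph)+e(Q').\]
\end{lemma}

\begin{proof}
Since $(M^\circ)^\ph$ and $M^\ph$ have the same rank, the hypothesis gives inequalities in both directions between $\rank Q^\ph$ and $\rank Q'^\ph$. So the ranks agree and $\partial,\partial'$ are bijective over $K$. They are injective because their sources are torsion-free.

Put $P=Q'^\circ$ and $\bar Q'=Q'/Q'_\tor=P^\circ$, and let $\beta:P\to Q$ be contraction with $b$. On invariants it induces $\partial$. The transpose of $\beta_\ph:P_\ph\to Q_\ph$ is $j\circ\partial'$, where $j:Q'^\ph\to\bar Q'^\ph$ is the natural map. Hence $\beta_\ph$ is bijective over $K$. It follows that $1-\ph$ is bijective on $(\ker\beta)_K$ and on $(\coker\beta)_K$. The snake lemma, applied to the two short exact sequences through $\im\beta$, now gives
\begin{equation}\label{snake}
\ind\beta_\ph-\ell(\coker\partial)=e(\coker\beta)-e(\ker\beta)=e(Q)-e(Q').
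\end{equation}
The exact sequence
\[0\to(Q'_\tor)^\ph\to Q'^\ph\xrightarrow{\,j\,}\bar Q'^\ph\to(Q'_\tor)_\ph\to Q'_\ph\to\bar Q'_\ph\to0\]
shows that $\ind j=t(\bar Q'_\ph)-t(Q'_\ph)$. Moreover $t(\bar Q'_\ph)=t(P_\ph)$, since a matrix and its transpose have the same elementary divisors. By \eqref{ind},
\[\ind\beta_\ph=t(Q_\ph)-t(P_\ph)+\ind j+\ind\partial'=t(Q_\ph)-t(Q'_\ph)+\ell(\coker\partial').\]
Substituting this into \eqref{snake} proves the lemma.
\end{proof}

\section{Main results}\label{main section}

Fix a datum $(T,\{T_v\}_{v|p})_{R,F}$ and a $\Zp^r$-extension $F_\infty$ with $r\ge1$. The ring $\La=R\ps G$ is a power series ring over $R$, so it is normal. Let $S$ be a finite set of finite primes containing those above $p$ and those where $T$ ramifies. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity. For $v\in S$, we write $G_{F_v}$ for the absolute Galois group, $I_v$ for its inertia subgroup, $\ph=\ph_v$ for the Frobenius, and $G_v$ for the decomposition group in $G$.

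Let $\psi:G_S\to G\subset\La^\times$ be the tautological character. Put $\bT=T\ot_R\La$, with $G_S$ acting on $\La$ through $\psi^{-1}$, and put $\bT_v=T_v\ot_R\La$. This is a datum over $\La$. We write $(\bT^*,\{\bT^*_v\})$ for its dual and $\bA,\bA_v^-,\bA^*,(\bA^*)_v^-$ for the associated discrete modules. Greenberg's local conditions are
\[H^1_{Gr}(F_v,\bA)=\begin{cases}\ker\big(H^1(F_v,\bA)\to H^1(I_v,\bA_v^-)\big)&\text{if }v|p,\\ \ker\big(H^1(F_v,\bA)\to H^1(I_v,\bA)\big)&\text{if }v\nmid p,\end{cases}\]
and the Selmer group is
\[\Sel_{Gr}(A/F_\infty)=\ker\Big(H^1(G_S,\bA)\lra\bigoplus_{v\in S}H^1(F_v,\bA)/H^1_{Gr}(F_v,\bA)\Big).\]
By Shapiro's lemma, this is the direct limit of the Greenberg Selmer groups of $A$ over the finite layers of $F_\infty$, as in \cite{HL}. We let $\La$ act on Pontryagin duals by $(\lambda f)(x)=f(\lambda x)$. Since $G_S$ acts on the second factor of $\bT^*=T^*\ot_R\La$ through $\psi$, the same construction applied to $\bA^*$ gives $\Sel_{Gr}(A^*/F_\infty)^\iota$.

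We attach the following objects to the datum.
\begin{enumerate}
\item[(1)] For $v|p$, let $E_v(A)$ be the divisor of the product of the nonzero eigenvalues of $1-\ph_v$ on $(\bT_v^-\ot_\La K)^{I_v}$. Put $E_v(A)=1$ for $v\nmid p$, and $E(A)=\prod_vE_v(A)$.
\item[(2)] Let $S'$ be the set of primes above $p$ which do not split completely in $F_\infty$. Let $B(A)$ be the image of
\[H^0(F_\infty,A)=H^0(G_S,\bA)\lra\bigoplus_{v\in S'}H^0(F_v,\bA_v^-).\]
\item[(3)] Put $J_v(A)=H^1_{Gr}(F_v,\bA)^\vee$ and $J(A)=\bigoplus_{v\in S}J_v(A)$. The dual of localization is a map $J(A)\to X_{Gr}(A/F_\infty)$. Let $Y(A)$ be its kernel, and let $X_{div}(A/F_\infty)$ be the cokernel of its restriction to $J(A)_\tor$.
\end{enumerate}
Thus $X_{div}(A/F_\infty)$ is dual to the Selmer group defined by the maximal $\La$-divisible submodules of the groups $H^1_{Gr}(F_v,\bA)$.

\begin{lemma}\label{easy}
\begin{enumerate}
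\item[$(i)$] Let $\sigma$ be a Galois element with $\psi(\sigma)\ne1$, acting on a finitely generated torsion-free $R$-module $M$. Then $\sigma$ fixes no nonzero element of $M\ot_R\La$. In particular $E_v(A)=1$ if $v$ ramifies in $F_\infty$.
\item[$(ii)$] Let $M$ be a $\La$-module which is finitely generated over $R$. If $M_\p\neq0$ for a height one prime $\p$ of $\La$, then $r=1$ and $\p\cap R=0$. In particular $M$ is pseudo-null if $r\ge2$ or if $M$ is $R$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\psi(\sigma)$ has infinite order and $R[G]$ embeds in $\La$. So $\psi(\sigma)$ is transcendental over $\Frac R$ and is not an eigenvalue of $\sigma$ on $M$. This proves (i). In (ii), the ring $\La/\p$ is finite over $R/(\p\cap R)$ and has dimension $\dim R+r-1$, which gives the claim.
\end{proof}

Here are the two main theorems.

\begin{theorem}\label{torsion thm}
Suppose that $X_{Gr}(A/F_\infty)$ and $X_{Gr}(A^*/F_\infty)$ are $\La$-torsion, and put
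\[\mathcal L(A)=E(A)\cdot\ch_\La X_{Gr}(A/F_\infty)\cdot\big(\ch_\La B(A)^\vee\big)^{-1}.\]
Then $\mathcal L(A)=\mathcal L(A^*)^\iota$.
\end{theorem}

Every prime above $p$ ramifies in $F_\cyc$, so the last assertion of Theorem \ref{intro1} follows from this and Lemma \ref{easy}.

\begin{theorem}\label{rank thm}
Suppose that no prime above $p$ splits completely in $F_\infty$, or that $X_{Gr}(A/F_\infty)$ and $X_{Gr}(A^*/F_\infty)$ are both torsion. Then the following hold.
\begin{enumerate}
\item[$(a)$] $\rank_\La X_{Gr}(A/F_\infty)-\rank_\La X_{Gr}(A^*/F_\infty)=\delta$.
\item[$(b)$] $X_{div}(A/F_\infty)_\tor\sim\big(X_{div}(A^*/F_\infty)_\tor\big)^\iota$.
\item[$(c)$] The divisor $\mathcal M(A)=E(A)\cdot\ch_\La X_{Gr}(A/F_\infty)_\tor\cdot\ch_\La Y(A)_\tor$ satisfies $\mathcal M(A)=\mathcal M(A^*)^\iota$.
\item[$(d)$] If $F_\cyc\subseteq F_\infty$, and \textbf{(R2)} holds at every $v|p$ with $\dim G_v=1$, then \eqref{pseudo} holds.
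\end{enumerate}
\end{theorem}

From now on we write $X$, $X_{div}$, $Y$, $J$, $J_v$, $E_v$ for the objects attached to $A$, where $X=X_{Gr}(A/F_\infty)$. A prime denotes the $\iota$-twist of the corresponding object for $A^*$. For example $X'=X_{Gr}(A^*/F_\infty)^\iota$ and $J'_v=H^1_{Gr}(F_v,\bA^*)^\vee$.

\section{Comparing Selmer groups and Galois complexes}\label{global section}

We express both $X$ and $X'$ through the cohomology of the single module $\bT$. Put
\[C=C(G_S,\bT),\quad L_v=C(G_{F_v},\bT),\quad L_v^+=C(G_{F_v},\bT_v),\quad L_v^-=C(G_{F_v},\bT_v^-).\]
Let $L=\bigoplus_{v\in S}L_v$ and $C_c=\Cone(\res:C\to L)[-1]$. For a finitely generated $\La$-module $M$, the ratio of the lengths of $M/\m^nM$ and $\La/\m^n$ tends to $\rank M$. So Lemma \ref{complex}(ii) and Tate's Euler characteristic formulas \cite[(7.3.1), (8.7.4)]{NSW} give $\chi(L_v)=0$ for $v\nmid p$, and
\begin{equation}\label{euler}
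\chi(C)=-dr_2-\sum_{v\text{ real}}(d-d_v^+),\qquad\chi(L_v^-)=-(d-d_v)[F_v:\Qp]\quad(v|p).
\end{equation}
By Lemma \ref{complex}(iii),
\begin{equation}\label{dual1}
\begin{gathered}
H^i(G_S,\bA)^\vee=H^{-i}(C^\circ),\qquad H^i(F_v,\bA)^\vee=H^{-i}(L_v^\circ),\\ H^i(F_v,\bA_v^-)^\vee=H^{-i}((L_v^-)^\circ).
\end{gathered}
\end{equation}
Reflexivity gives $\bA^*=\Hom_\cts(\bT,\mu_{p^\infty})$ and $(\bA^*)_v^-=\Hom_\cts(\bT_v,\mu_{p^\infty})$. Hence Poitou--Tate duality and local Tate duality (see \cite[\S\S5.2, 5.4]{Nek} or \cite{LimPT}) give
\begin{equation}\label{dual2}
\begin{gathered}
H^i(G_S,\bA^*)^\vee=H^{3-i}(C_c),\qquad H^i(F_v,\bA^*)^\vee=H^{2-i}(L_v),\\ H^i(F_v,(\bA^*)_v^-)^\vee=H^{2-i}(L_v^+).
\end{gathered}
\end{equation}
Here localization on $H^1(G_S,\bA^*)$ is dual, up to sign, to the boundary map $H^1(L)\to H^2(C_c)$.

Define $N_v$ and $N'_v$ by $J_v=H^{-1}(L_v^\circ)/N_v$ and $J'_v=H^1(L_v)/N'_v$, and let $N,N'$ be their sums over $v\in S$. Then
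\begin{equation}\label{XX}
X=\coker\big(N\to H^{-1}(C^\circ)\big),\qquad X'=\coker\big(N'\to H^2(C_c)\big).
\end{equation}
The strict condition $H^1_{str}(F_v,\bA)$ is the kernel of $H^1(F_v,\bA)\to H^1(F_v,\bA_v^-)$ for $v|p$, and equals $H^1_{Gr}(F_v,\bA)$ for $v\nmid p$. Using it in place of Greenberg's condition, we obtain submodules $N_{str}\supseteq N$ and $N'_{str}\supseteq N'$, and quotients $J_{str,v}$ of $J_v$ and $J'_{str,v}$ of $J'_v$.

\begin{lemma}\label{orth}
For $v|p$ we have $N'_{str,v}=\ker(H^1(L_v)\to H^1(L_v^-))$, and for $v\nmid p$ we have $N'_v=\ker(H^1(L_v)\to H^1(I_v,\bT))$. The spaces $(N_{str})_K$ and $(N'_{str})_K$ are exact annihilators of each other.
\end{lemma}

\begin{proof}
For $v|p$, \eqref{dual2} shows that $N'_{str,v}$ is the image of $H^1(L_v^+)$, which is the stated kernel. By \eqref{dual1}, $N_{str,v}$ is the image of $H^{-1}((L_v^-)^\circ)$. Over $K$, these are the kernel of a linear map and the image of its transpose.

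Let $v\nmid p$. The unramified classes of a finite $p$-primary module and of its Tate dual are exact annihilators: they are orthogonal, and their orders are complementary by the Euler characteristic formula. Passing to the limit gives the description of $N'_v$. We conclude as before, with $C(I_v,\bT)$ in place of $L_v^-$.
\end{proof}

Greenberg's conditions are therefore generically dual to each other under the following hypothesis.
\begin{enumerate}
\item[\textbf{(O)}] The modules $N_{str}/N$ and $N'_{str}/N'$ are torsion.
\end{enumerate}
This says that $H^1_{Gr}/H^1_{str}$ is cotorsion at each $v|p$ for both $\bA$ and $\bA^*$, so it is symmetric in the datum and its dual.

\begin{lemma}\label{O}
Condition \textbf{(O)} holds if no prime above $p$ splits completely in $F_\infty$. It also holds if $X$ and $X'$ are torsion, and in that case $Y'_\tor$ is the image of $H^1(C)_\tor$ in $J'$.
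\end{lemma}

\begin{proof}
The quotient $H^1_{Gr}(F_v,\bA)/H^1_{str}(F_v,\bA)$ embeds in the unramified cohomology $H^1_{ur}(F_v,\bA_v^-)$. This group has the same corank as $H^0(F_v,\bA_v^-)$, namely $\rank H^0(L_v^-)$. If $G_v\ne1$, this is zero by Lemma \ref{easy}(i). The same applies to $\bA^*$.

Now let $X$ and $X'$ be torsion, and put $Z=\{c\in H^1(C):\res c\in N'_{str}\}$. Since $X_K=0$, every linear form on $H^1(C)_K$ comes from $N_K$, and so vanishes on $Z$ by Lemma \ref{orth}. Hence $Z_K=0$, and $(N'_{str})_K\to H^2(C_c)_K$ is injective. Since $X'_K=0$, its restriction to $N'_K$ is surjective. Therefore $N'_K=(N'_{str})_K$, and \textbf{(O)} follows by symmetry.

Finally, the exact sequence $H^1(C)\to H^1(L)\to H^2(C_c)$ shows that $Y'$ is the image of $H^1(C)\to J'$. The kernel of this map lies in $Z$ and is thus torsion. This gives the last assertion.
\end{proof}

\section{Comparing the local conditions}\label{local section}

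We come to the local functional equation. When $v|p$, the conditions $H^1_{Gr}(F_v,\bA)$ and $H^1_{Gr}(F_v,\bA^*)$ are both enlargements of the strict ones, and the two enlargements can have different sizes. The proposition shows that the difference is absorbed by the torsion of the strict conditions, up to Euler factors.

\begin{proposition}\label{local}
Assume \textbf{(O)}, and let $v\in S$.
\begin{enumerate}
\item[$(i)$] $E_v\cdot\ch_\La(J_v)_\tor=E'_v\cdot\ch_\La(J'_v)_\tor$.
\item[$(ii)$] If $v|p$, then $\rank H^0(L_v^-)=\rank H^2(L_v^+)$.
\item[$(iii)$] If $v|p$, and $H^0(F_v,\bA_v^-)^\vee$ and $H^0(F_v,(\bA^*)_v^-)^\vee$ are pseudo-null, then so are $(J_v)_\tor$ and $(J'_v)_\tor$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a height one prime $\p$ and put $D=\La_\p$. Throughout the proof, finitely generated $\La$-modules and their cohomology groups are localized at $\p$ without change of notation. The complexes $L_v$ and $L_v^\pm$ then have free terms.

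Suppose first that $v\nmid p$, and put $M=H^1(I_v,\bT)_\tor$. By Lemma \ref{orth} and inflation-restriction, $J'_v=H^1(I_v,\bT)^\ph$, so $t(J'_v)=\ell(M^\ph)$. On the other hand $J_v=(H^0(I_v,\bA)^\vee)^\ph$. By Lemma \ref{complex} for $I_v$ and \eqref{UC}, the torsion submodule of $H^0(I_v,\bA)^\vee$ is $\Hom_D(M,K/D)$, compatibly with Frobenius. Hence $t(J_v)=\ell(M_\ph)=\ell(M^\ph)$, which proves (i) in this case.

Now let $v|p$. For a finitely generated $\La$-module $Z$ with continuous $G_{F_v}$-action, let $Q(Z)=Z(-1)_{I_v}$ be the module of inertia coinvariants of $Z(-1)$. The Tate dual of the inclusion $H^1_{ur}(F_v,Z^\vee(1))\subseteq H^1(F_v,Z^\vee(1))$ is a surjection
\[\nu:H^1(F_v,Z)\lra Q(Z)^\ph,\]
which is natural in $Z$. Put $Q=Q(\bT_v^*)$ and $Q'=Q(\bT_v)$. Then
\begin{equation}\label{QQ}
\begin{aligned}
Q_\ph&=H^0(F_v,\bA_v^-)^\vee,& Q^\circ&=(\bT_v^-)^{I_v},\\
Q'_\ph&=H^0(F_v,(\bA^*)_v^-)^\vee=H^2(L_v^+),\qquad& Q'^\circ&=((\bT^*)_v^-)^{I_v}.
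\end{aligned}
\end{equation}
In particular, $e(Q)$ and $e(Q')$ are the multiplicities of $\p$ in $E_v$ and $E'_v$.

\smallskip
\emph{Step 1: the strict conditions.} The sequence $0\to L_v^+\to L_v\to L_v^-\to0$ is termwise split. Its connecting maps, and those of its dual, are therefore induced up to sign by a chain map $\eta:L_v^-\to L_v^+[1]$ and its transpose. By \eqref{dual1} and \eqref{dual2},
\[J'_{str,v}=\ker\big(H^1(L_v^-)\to H^2(L_v^+)\big),\qquad J_{str,v}=\ker\big(H^{-1}((L_v^+)^\circ)\to H^0((L_v^-)^\circ)\big).\]
Thus $t(J'_{str,v})$ is the length of the kernel of $\eta:H^1(L_v^-)_\tor\to H^2(L_v^+)_\tor$. By \eqref{UC}, $t(J_{str,v})$ is the length of the cokernel of the same map. Its source has length $t(Q_\ph)$ by \eqref{UC} and \eqref{dual1}, and its target has length $t(Q'_\ph)$. Hence
\begin{equation}\label{step1}
t(J_{str,v})-t(J'_{str,v})=t(Q'_\ph)-t(Q_\ph).
\end{equation}

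\emph{Step 2: from the strict conditions to Greenberg's.} The group $H^1_{Gr}(F_v,\bA^*)$ is the preimage of $H^1_{ur}(F_v,(\bA^*)_v^-)$. Taking annihilators, we get
\begin{equation}\label{Nv}
N'_v=\text{the image in $H^1(L_v)$ of }\ker\big(\nu:H^1(L_v^+)\to Q'^\ph\big).
\end{equation}
The kernel $N'_{str,v}/N'_v$ of $J'_v\to J'_{str,v}$ is therefore the cokernel of the composite
\[\partial':(Q^\circ)^\ph=H^0(F_v,\bT_v^-)\lra H^1(F_v,\bT_v)\xrightarrow{\ \nu\ }Q'^\ph .\]
The same argument for the dual datum identifies the kernel of $J_v\to J_{str,v}$ with the cokernel of
\[\partial:(Q'^\circ)^\ph=H^0(F_v,(\bT^*)_v^-)\lra H^1(F_v,\bT_v^*)\xrightarrow{\ \nu\ }Q^\ph .\]
Both cokernels are torsion by \textbf{(O)}, so
\begin{equation}\label{step2}
t(J_v)=\ell(\coker\partial)+t(J_{str,v}),\qquad t(J'_v)=\ell(\coker\partial')+t(J'_{str,v}).
\end{equation}

\emph{Step 3: the maps $\partial$ and $\partial'$ come from one tensor.} Let $Z=\Hom(\bT_v^-,\bT_v)$ and choose a $D$-linear section $s:\bT_v^-\to\bT$. The cocycle $g\mapsto gsg^{-1}-s$ defines a class $\xi\in H^1(F_v,Z)$. (Some multiple of $s$ by an element of $\La\setminus\p$ is defined before localization, and so gives a continuous cocycle.) Since $Z(-1)=\bT_v^*(-1)\ot_D\bT_v(-1)$, there is a natural map $Q(Z)\to Q\ot_DQ'$. Let $b\in(Q\ot_DQ')^\ph$ be the image of $\nu(\xi)$.

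For $x\in H^0(F_v,\bT_v^-)$, evaluation at $x$ is an equivariant map $Z\to\bT_v$. It sends $\xi$ to the image of $x$ under the connecting map. By naturality of $\nu$, the element $\partial'x$ is the contraction of $b$ with $x$.

An element $y\in H^0(F_v,(\bT^*)_v^-)$ is an equivariant map $\bT_v\to D(1)$. Lift it to $\bT^*$ by making it zero on $s(\bT_v^-)$. Its image under the connecting map is then the class of $g\mapsto-y\circ(gsg^{-1}-s)$. By naturality of $\nu$ for the map $Z\to\bT_v^*$ given by composition with $y$, the element $-\partial y$ is the contraction of $b$ with $y$.

\smallskip
Lemma \ref{herbrand} therefore applies to $-\partial$ and $\partial'$. Its rank statement and \eqref{QQ} give (ii). Its length statement, together with \eqref{step1} and \eqref{step2}, gives $t(J_v)+e(Q)=t(J'_v)+e(Q')$, which is (i).

In the situation of (iii) we have $Q_\ph=Q'_\ph=0$. Step 1 then gives $t(J_{str,v})=t(J'_{str,v})=0$. A surjective endomorphism of a finitely generated $D$-module is injective, so also $Q^\ph=Q'^\ph=0$. Now (iii) follows from \eqref{step2}.
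\end{proof}

\section{Proof of Theorems \ref{torsion thm} and \ref{rank thm}}\label{proof section}

\begin{proof}[Proof of Theorem \ref{rank thm}]
Condition \textbf{(O)} holds by Lemma \ref{O}. Let $\tilde N\supseteq N$ and $\tilde N'\supseteq N'$ be the preimages of $J_\tor$ and $J'_\tor$. By \textbf{(O)} and Lemma \ref{orth}, $\tilde N$ is the annihilator of $\tilde N'$. Replacing $N,N'$ by $\tilde N,\tilde N'$ in \eqref{XX} gives $X_{div}$ and $X'_{div}$. So Proposition \ref{flach} proves (b).

For (a), note that $H^0(C)=0$ by Lemma \ref{easy}(i). The module $H^3(C_c)=H^0(G_S,\bA^*)^\vee$ is finitely generated over $R$, hence $\La$-torsion. The rank formula of Proposition \ref{flach} thus applies, and the prime $v$ contributes $\rank H^2(L_v)-\rank J'_{str,v}$ to it. For $v\nmid p$ we have $\rank N'_v=\rank H^0(L_v)$, so the contribution is $\chi(L_v)=0$. For $v|p$, the exact sequence
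\[0\to J'_{str,v}\to H^1(L_v^-)\to H^2(L_v^+)\to H^2(L_v)\to H^2(L_v^-)\to0\]
shows that it is $\chi(L_v^-)+\rank H^2(L_v^+)-\rank H^0(L_v^-)$. By \eqref{euler},
\begin{equation}\label{GW}
\rank X-\rank X'=\delta+\sum_{v|p}\big(\rank H^2(L_v^+)-\rank H^0(L_v^-)\big).
\end{equation}
The sum vanishes by Proposition \ref{local}(ii), and this proves (a).

The definitions of $Y$ and $X_{div}$ give an exact sequence
\begin{equation}\label{four}
0\lra Y_\tor\lra J_\tor\lra X_\tor\lra(X_{div})_\tor\lra0.
\end{equation}
Hence $\mathcal M(A)=E(A)\cdot\ch_\La J_\tor\cdot\ch_\La(X_{div})_\tor$, and likewise for $A^*$. So (c) follows from (b) and Proposition \ref{local}(i).

By (b) and \eqref{four}, assertion (d) follows once $J_\tor$ and $J'_\tor$ are known to be pseudo-null. Let $w$ be a prime of $F_\infty$ above $v$. If $v\nmid p$, then $F_{\infty,w}$ contains the unramified $\Zp$-extension of $F_v$. The unramified $H^1$ over $F_{\infty,w}$ therefore vanishes, and $J_v=J'_v=0$. If $v|p$, Shapiro's lemma gives
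\[H^0(F_v,\bA_v^-)^\vee=\La\ot_{R\ps{G_v}}H^0(F_{\infty,w},A_v^-)^\vee .\]
The module $H^0(F_{\infty,w},A_v^-)^\vee$ is finitely generated over $R$. When $\dim G_v=1$ we have $F_{\infty,w}=F_{\cyc,w}$, so it is $R$-torsion by \textbf{(R2)}. In all cases it is pseudo-null over $R\ps{G_v}$ by Lemma \ref{easy}(ii), and it remains so after the flat base change to $\La$. The same holds for the dual datum, so Proposition \ref{local}(iii) applies.
\end{proof}

\begin{remark}
The proofs of (b) and (c) use only \textbf{(O)}, and not that $r\ge1$. Nor does the second part of Lemma \ref{O} use $r\geq 1$. So (b) and (c) also hold for $F_\infty=F$ and any datum whose two Selmer groups over $F$ are $R$-cotorsion.
\end{remark}

It remains to compute $Y_\tor$ and $Y'_\tor$ in the torsion case.

\begin{proposition}\label{poles}
If $X$ and $X'$ are torsion, then $\ch_\La Y'_\tor=\ch_\La B(A)^\vee$.
\end{proposition}

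\begin{proof}
We again localize at a height one prime $\p$ and put $D=\La_\p$. By Lemma \ref{O}, $Y'_\tor$ is the image of $H^1(C)_\tor$ in $J'$. By \eqref{UC} and \eqref{dual1}, $H^1(C)_\tor$ is dual to the torsion module $H^0(F_\infty,A)^\vee$. If this module vanishes at $\p$, there is nothing to prove. By Lemma \ref{easy}(ii), we may therefore assume that $D$ contains $k=\Frac R$.

Let $\cG$ be $G_S$ or $G_{F_v}$, and let $\cG_\infty$ be the kernel of $\psi$ on $\cG$. Let $M$ be $T$, or $T_v$ in the local case, and put $V=M\ot_Rk$. We claim that every torsion class in $H^1(\cG,M\ot_R\La)$ is inflated from $H^1(\cG/\cG_\infty,M^{\cG_\infty}\ot_R\La)$. Such a class is represented by $g\mapsto(gx-x)/a$, with $0\ne a\in D$ and $x\in V\ot_kD$. The reduction of $x$ modulo $a$ lies in
\[(V\ot_kD/a)^{\cG_\infty}=V^{\cG_\infty}\ot_kD/a.\]
Changing $x$ modulo $a$ changes the cocycle by a coboundary, so we may take $x\in V^{\cG_\infty}\ot_kD$. This proves the claim.

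Let $c\in H^1(C)_\tor$, with localizations $c_v$. By the claim, $c_v=0$ if $v$ splits completely in $F_\infty$. If $v\nmid p$, then $v$ is unramified in $F_\infty$, so $c_v$ is unramified. Thus $c_v\in N'_v$ for all $v\notin S'$.

Let $v\in S'$. We show that $c_v\in N'_v$ if and only if $c_v$ maps to zero in $H^1(L_v^-)$. Necessity is clear from \eqref{Nv}. Conversely, suppose that $c_v$ comes from $c^+\in H^1(L_v^+)$. Since $H^0(L_v^-)=0$, the class $c^+$ is torsion. By the claim, it comes from a class $c_0\in H^1(G_v,Z)$, where $Z=T_v^{\cG_\infty}\ot_R\La$.

Let $\kappa$ be the cyclotomic character, and choose $\sigma\in I_v$ with $\kappa(\sigma)\ne1$. As $G_v$ is abelian, the action of $\sigma$ is an endomorphism of the Galois module $Z$, and this endomorphism induces the identity on $H^1(G_v,Z)$. On $Q(Z)=Z(-1)_{I_v}$ it induces multiplication by $\kappa(\sigma)$. Naturality of $\nu$ gives $(\kappa(\sigma)-1)\nu(c_0)=0$. Since $\kappa(\sigma)-1\in k^\times$, we get $\nu(c^+)=0$, and so $c_v\in N'_v$ by \eqref{Nv}.

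We conclude that $Y'_\tor$ is isomorphic to the image of $H^1(C)_\tor\to\bigoplus_{v\in S'}H^1(L_v^-)_\tor$. By \eqref{UC} and \eqref{dual1}, the $K/D$-dual of this map is the map of torsion modules
\[\bigoplus_{v\in S'}H^0(F_v,\bA_v^-)^\vee\lra H^0(G_S,\bA)^\vee,\]
whose image is $B(A)^\vee$. The two images have the same length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion thm}]
Proposition \ref{poles}, for the datum and for its dual, gives
\[\ch_\La Y(A^*)_\tor^\iota=\ch_\La B(A)^\vee,\qquad\ch_\La Y(A)_\tor=\big(\ch_\La B(A^*)^\vee\big)^\iota .\]
Substituting these into Theorem \ref{rank thm}(c) gives $\mathcal L(A)=\mathcal L(A^*)^\iota$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Hida families and their adjoints}

Put $V=T\ot_R\Frac R$. The $R$-corank of $H^0(F_\cyc,A)$ is the dimension of $H^0(F_\cyc,V)$, a subrepresentation on which the Galois group acts through an abelian quotient. So \textbf{(R1)} is automatic if $V$ is absolutely irreducible of dimension at least $2$. Suppose in addition that $\delta=0$ and $F_\cyc\subseteq F_\infty$. Then the two Selmer groups have the same corank, and \eqref{naive} holds whenever this corank is zero.

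This applies to any primitive cuspidal Hida family over $\Q$. Take for $R$ the normalization of its coefficient ring, for $T$ the reflexive hull of a stable lattice, and for $T_p$ the intersection of $T$ with the ordinary line. No condition on $R$ or on the residual representation is needed.

It also applies to the trace zero adjoint of a family without complex multiplication, with $T_p$ the rank one step of the ordinary filtration. Here $T_p^-$ contains the trivial character, so \textbf{(R2)} always fails.

\subsection{The correction terms}\label{corrections}

For the rest of this section $R=\Zp$. We write $V$, $V_v^-$, $V^*$ for the $\Qp$-spaces spanned by $T$, $T_v^-$, $T^*$. Let $\gamma$ be a topological generator of $\Ga=\Gal(F_\cyc/F)$, and put
\[g(A)=\rank_{\Zp}X_{Gr}(A/F_\cyc)_\Ga .\]
This is the $\La$-rank of $X_{Gr}(A/F_\cyc)$ plus the number of cyclic summands of its torsion submodule localized at $(\gamma-1)$. The prime $(\gamma-1)$ is fixed by $\iota$.

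\begin{lemma}\label{control}
Suppose that $p$ splits completely in $F$ and $H^0(F,V)=0$. Suppose that for each $v|p$, either $G_{F_v}$ acts trivially on $V_v^-$ or $H^0(F_v,V_v^-)=0$. Then $g(A)$ is the dimension of the space of classes in $H^1(G_S,V)$ which are unramified outside $p$ and vanish in $H^1(F_v,V_v^-)$ for every $v|p$ of the second kind.
\end{lemma}

\begin{proof}
Since $H^0(F,A)$ is finite, the restriction map from $H^1(G_S,A)$ onto $H^1(G_S,\bA)^\Ga$ has finite kernel. A class restricts into the Selmer group exactly when it is unramified outside $p$ and, for each $v|p$, its image in $H^1(F_v,A_v^-)$ lies in
\[H^1\big(\Gal(F_{\cyc,w}^{ur}/F_v),H^0(F_{\cyc,w}^{ur},A_v^-)\big).\]
For $v$ of the first kind this is all of $H^1(F_v,A_v^-)$, because $F_{\cyc,w}^{ur}$ contains the maximal abelian pro-$p$ extension of $F_v=\Qp$. For $v$ of the second kind it is finite, because the Galois group is abelian and topologically finitely generated, and its $H^0$ is finite. Taking coranks proves the lemma.
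\end{proof}

Let $F$ be an imaginary quadratic field in which $p=v\bar v$ splits. Take $T=\Zp$, $T_v=T$ and $T_{\bar v}=0$, so that $\delta=0$. Let $\alpha$ generate a positive power of $v$. By Lemma \ref{control}, $g(A^*)$ is the dimension of the kernel of $\Op_F[1/p]^\times\ot\Qp\to H^1(F_v,\Qp(1))$. This kernel is zero, since at $v$ the element $\alpha$ has nonzero valuation, while $\bar\alpha$ is a unit with nonzero logarithm. So both Selmer groups over $F_\cyc$ are cotorsion, by Theorem \ref{rank thm}(a). Here $B(A)=\Qp/\Zp$ and $B(A^*)=0$, and Theorem \ref{torsion thm} reads
\[\ch_\La X_{Gr}(A/F_\cyc)=(\gamma-1)\cdot\ch_\La X_{Gr}(A^*/F_\cyc)^\iota .\]
Thus \eqref{naive} can fail for $r=1$ without \textbf{(R1)}.

Keep this datum, and let $F_\infty$ be the $\Zp$-extension unramified outside $v$. By class field theory, $X_{Gr}(A/F_\infty)_G$ is finite, and $\psi(\ph_{\bar v})\ne1$ because $\bar\alpha$ has infinite order in $\Op_{F_v}^\times$. So again both Selmer groups are cotorsion. Now $E(A)=(1-\psi(\ph_{\bar v}))$ is nontrivial while $E(A^*)=1$. The Euler factors therefore cannot be omitted from Theorem \ref{torsion thm}.

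Finally, let $\chi$ be the character of a real quadratic field in which $p$ splits. Take $F=\Q$, $T=\Zp(\chi)$ and $T_p=0$, so that $\delta=-1$. Since the quadratic field has only one $\Zp$-extension, $g(A)=0$. The $\chi$-part of its group of $p$-units has rank $2$, so $g(A^*)=2$. As $X_{Gr}(A^*/\Q_\cyc)$ has rank $1$, the prime $(\gamma-1)$ divides $\ch_\La X_{Gr}(A^*/\Q_\cyc)_\tor$ but not $\ch_\La X_{Gr}(A/\Q_\cyc)$. So $Y$ cannot be omitted from Theorem \ref{rank thm}(c), even under \textbf{(R1)}.

\subsection{An ordinary counterexample to the pseudo-isomorphism}\label{kummer}

Both parts of Theorem \ref{counter} rest on the following criterion.

\begin{lemma}\label{criterion}
Let $F=\Q$ and $\delta=0$, and assume \textbf{(R1)}. Suppose that $V_p^-$ is the trivial one-dimensional representation and that $H^0(\Qp,(V^*)_p^-)=0$. Let $H\subseteq H^1(G_S,V)$ be the space of classes unramified outside $p$, and let $\rho$ be the rank of $H\to H^1(\Qp,V_p^-)\cong\Qp^2$. Then
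\[g(A^*)-g(A)=1-\rho.\]
If $\rho\ne1$, then \eqref{pseudo} fails over $\Q_\cyc$.
\end{lemma}

\begin{proof}
Let $h$ and $h^*$ be the dimensions of the strict Selmer groups of $V$ and $V^*$ over $\Q$. Lemma \ref{control} gives $g(A)=\dim H=h+\rho$ and $g(A^*)=h^*$. The Greenberg--Wiles formula, which is the computation \eqref{GW} for the strict conditions with $T$ in place of $\bT$, gives
\[h-h^*=\delta+\dim H^0(\Qp,(V^*)_p^-)-\dim H^0(\Qp,V_p^-)=-1.\]
This proves the formula. The two $\La$-ranks agree by Theorem \ref{rank thm}(a). So if $\rho\ne1$, the two torsion submodules have different numbers of cyclic summands at $(\gamma-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(a)]
Choose imaginary quadratic fields $k_1,k_2$, with characters $\chi_1,\chi_2$, such that $p$ is inert in $k_1$ and split in $k_2$. Let $q\ne p$ be a prime which splits in both. Then $q$ splits in the real quadratic field $k_0$ attached to $\chi_1\chi_2$. Let $\beta\in k_0$ generate a positive power of a prime above $q$, and put $u=\beta/\beta'$, where $\beta'$ is the conjugate of $\beta$. Since $u$ has norm one, its Kummer class lies in $H^1(\Q,\Zp(1)\ot\chi_1\chi_2)$. It defines an extension
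\[0\lra\Zp(1)\ot\chi_1\lra T\lra\Zp\ot\chi_2\lra0.\]
This representation is ordinary at $p$, with canonical submodule $T_p=\Zp(1)\ot\chi_1$. It is crystalline because $u$ is a unit at $p$.

Complex conjugation has eigenvalues $1$ and $-1$, so $\delta=0$. Let $\omega$ be the Teichm\"uller character. Over $\Q_\cyc$, the constituents of $V$ and $V^*$ are $\omega\chi_1,\chi_2,\omega\chi_2,\chi_1$. These are all nontrivial, so \textbf{(R1)} holds. At $p$, the character $V_p^-=\chi_2$ is trivial and $(V^*)_p^-=\chi_1$ is not. So Lemma \ref{criterion} applies.

We show that $\rho=0$. Let $c\in H$, and let $\bar c$ be its image in $H^1(G_S,\Qp\ot\chi_2)$. At $q$ both $\chi_i$ are trivial, and $\bar c_q$ is an unramified homomorphism which lifts to $H^1(\Q_q,V)$. Hence
\[0=\bar c_q\cup u=\pm\,\mathrm{ord}_q(u)\,\bar c_q(\ph_q)\quad\text{in }H^2(\Q_q,\Qp(1))=\Qp.\]
Since $\mathrm{ord}_q(u)\neq0$, we get $\bar c_q=0$.

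View $\bar c$ as a homomorphism from the id\`ele class group of $k_2$ to $\Qp$ which changes sign under conjugation. On the units $\Zp^\times\times\Zp^\times$ at $p$, it has the form $(x,y)\mapsto a\log_p(x/y)$. Let $\alpha\in k_2$ generate a positive power of a prime above $q$. As $\bar c_q=0$, the reciprocity law gives $a\log_p(\alpha/\bar\alpha)=0$. The element $\alpha/\bar\alpha$ is a unit at $p$ and is not a root of unity, so $a=0$. Thus $\bar c$ is everywhere unramified, hence zero. Therefore $\rho=0$ and $g(A^*)=g(A)+1$, and \eqref{pseudo} fails.

It remains to prove that the Selmer groups are cotorsion. We use Iwasawa's theorems that, over a cyclotomic $\Zp$-extension, the unramified Iwasawa module is torsion, and that the $S$-ramified Iwasawa module of a totally real field is torsion (\cite{Iw}; see \cite[Ch.~XI]{NSW}). The image of $\Sel_{Gr}(A/\Q_\cyc)$ in the cohomology of $\Qp/\Zp\ot\chi_2$ consists of everywhere unramified classes, so it is cotorsion by the first theorem. The kernel is a subquotient of the $S$-ramified $H^1$ of $\mu_{p^\infty}\ot\chi_1$ over $\Q_\cyc$. This is cotorsion by the second theorem, because $\omega\chi_1$ is even. So $X_{Gr}(A/\Q_\cyc)$ is torsion. Then so is $X_{Gr}(A^*/\Q_\cyc)$ by Theorem \ref{rank thm}(a), and \eqref{naive} holds by Theorem \ref{intro1}.
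\end{proof}

\subsection{An irreducible counterexample}\label{artin}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
By weak approximation, there is a quartic field $k$ with exactly two real places, in which $p$ splits completely, and whose Galois closure $\tilde k$ has group $S_4$. Let $T$ be a stable lattice in the standard three-dimensional representation $V$ of $S_4$ over $\Qp$. Complex conjugation is a transposition, so its invariants have dimension $2$. For any nonzero linear form $f$ on $V$, the choice $T_p=T\cap\ker f$ therefore gives $\delta=0$. The other hypotheses of Lemma \ref{criterion} hold too, since $V$ is absolutely irreducible, $G_{\Qp}$ acts trivially on $V$, and $(V^*)_p^-=\Qp(1)^2$. We must choose $f$ so that $\rho\ne1$.

The space $H$ does not depend on $f$, and we claim that $\dim H\le2$. Let $\mathcal U\cong\Qp[S_4]$ be the product of the principal unit groups of $\tilde k$ at the primes above $p$, tensored with $\Qp$. By class field theory, $H$ embeds in the three-dimensional space $\Hom_{S_4}(\mathcal U,V)$, and its elements kill the global units. A unit of $k$ of infinite order has nonzero image in $\mathcal U$. This image is fixed by $S_3$ and has trace zero, so it generates a copy of $V$. Some element of $\Hom_{S_4}(\mathcal U,V)$ is nonzero on this copy, and the claim follows.

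Let $\theta(f):H\to H^1(\Qp,\Qp)=\Qp^2$ be localization at $p$ followed by $f$. Then $\theta$ is linear in $f$, and $\rho=\rank\theta(f)$. Suppose that $\rho=1$ for all $f\ne0$. Then $\theta$ is injective, so $\dim H=2$, and the image of $\theta$ is a three-dimensional space of singular $2\times2$ matrices. This is impossible, since the determinant is a nondegenerate quadratic form in four variables. So some $f$ has $\rho\ne1$.
\end{proof}

\section{Appendix}

Proposition \ref{flach} makes little use of commutativity, and this gives a version of Theorem \ref{intro2} over $p$-adic Lie extensions. In that setting, Lim \cite{LimCMu} compared ranks and $\mu$-invariants. Backhausz--Z\'abr\'adi \cite{BZ} and Jha--Ochiai \cite{JO} proved functional equations in $K_0(\mathfrak M_H(G))$, assuming that the dual Selmer groups lie in $\mathfrak M_H(G)$. Their identities keep track of pseudo-null terms. The result below does not, but it needs no such assumption and allows big coefficients.

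Let $R=\Op\ps{W_1,\dots,W_m}$, where $\Op$ is the ring of integers of a $p$-adic field, and suppose that $T,T_v,T_v^-$ are free. Let $F_\infty\supseteq F_\cyc$ be a Galois extension of $F$, unramified outside $S$, whose group $G$ is a torsion-free pro-$p$ $p$-adic Lie group. Then $\La=R\ps G$ is a Noetherian local Auslander regular domain (\cite{Ven}, \cite[Appendix]{LimFine}). A finitely generated module $M$ is called pseudo-null if $\Ext^i_\La(M,\La)=0$ for $i=0,1$.

We regard $\bT=T\ot_R\La$ as a left $\La$-module, with $\sigma(t\ot\lambda)=\sigma t\ot\lambda\psi(\sigma)^{-1}$. Put $\bA=\La^\vee\ot_\La\bT$ and $\bA^*=\Hom_\cts(\bT,\mu_{p^\infty})$. Then $X=X_{Gr}(A/F_\infty)$ is a right module and $X'=X_{Gr}(A^*/F_\infty)^\iota$ is a left module.

\begin{theorem}
Suppose that \textbf{(R2)} holds at every $v|p$ with $\dim G_v=1$. Then $\rank_\La X-\rank_\La X'=\delta$, and $X_\tor$ is isomorphic to $\Ext^1_\La(X'_\tor,\La)$ modulo pseudo-null modules.
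\end{theorem}

\begin{proof}
The construction of Lemma \ref{complex}, with its properties (ii) and (iii), is unchanged when $N$ is a right module. By (ii), the terms of $C$, $L_v$, $L_v^\pm$ and $C(I_v,\bT)$ (for $v\nmid p$) are flat, hence free. Reduction modulo $\m$ then gives the Euler characteristics. Formulas \eqref{dual1}--\eqref{XX} and Lemma \ref{orth} hold as before (see \cite{LimPT} for \eqref{dual2}), with $K$ the skew field of fractions.

By Auslander regularity, pseudo-null modules form a Serre subcategory which contains every $\Ext^2_\La(M,\La)$. A finitely generated torsion-free module embeds in a free module, so its $\Ext^1$ is pseudo-null. These are the facts used in the proof of Proposition \ref{flach}, which therefore remains valid.

We next check the local conditions. For $v\nmid p$ we have $J_v=J'_v=0$ as before. For $v|p$, the duals of $H^0(F_v,\bA_v^-)$ and $H^1_{ur}(F_v,\bA_v^-)$ are induced from two $R\ps{G_v}$-modules which are finitely generated over $R$ and have the same $R$-rank. If $\dim G_v=1$, this rank is zero by \textbf{(R2)}. In all cases the two modules are finitely generated and torsion over $R\ps{\Gal(F_{\infty,w}/F_{\cyc,w})}$, hence pseudo-null \cite[Lemma 5.1]{LimFine}. The induced modules are pseudo-null by flatness, and the same holds for $\bA^*$.

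It follows that $N_{str}/N$, $N'_{str}/N'$, $H^0((L_v^-)^\circ)$ and $H^2(L_v^+)$ are pseudo-null. Since the complexes are free and lie in degrees $0,1,2$, we have
\[H^1(L_v^-)_\tor=\Ext^1_\La\big(H^0((L_v^-)^\circ),\La\big)=0,\qquad H^{-1}((L_v^+)^\circ)_\tor=\Ext^1_\La\big(H^2(L_v^+),\La\big)=0.\]
So $J'_{str,v}\subseteq H^1(L_v^-)$ and $J_{str,v}\subseteq H^{-1}((L_v^+)^\circ)$ are torsion-free. Thus \textbf{(O)} holds, and $J_\tor$ and $J'_\tor$ are pseudo-null. Proposition \ref{flach}, applied to $\tilde N$ and $\tilde N'$, and the sequence \eqref{four} now give the isomorphism.

Finally, $H^0(C^\circ)$ and $H^3(C_c)$ are finitely generated over $R$, so $H^0(C)$ and $H^3(C_c)$ have rank zero. Hence \eqref{GW} holds. Every term of its sum vanishes by the above, and the rank formula follows.
\end{proof}

\end{document}
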